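# Bends and star centers in the space of solutions of the spherical negative perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica calculations predict that the solutions of the spherical negative perceptron form a star-shaped set at low constraint density, so that two typical solutions are joined by a path with one bend. We determine rigorously how far this connectivity extends, and what replaces it, as the margin $\kappa\to-\infty$. Paths with $k$ bends exist up to the density $4k\,e^{\kappa^2/2}\log(|\kappa|/k)$, to leading order. Above this density, the two solutions are disconnected in every linear subspace of dimension $k+2$. The law is uniform in $k$ and reaches to within a polylogarithmic factor of the satisfiability threshold. We also find the threshold up to which $y$ typical solutions are visible from a common center. One-bend connectivity turns out to survive in a phase where no point sees more than an exponentially small fraction of the solutions.

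---

Independently trained neural networks can often be joined by simple low-loss curves, such as polygonal chains with a single bend [2,3]. Theory has mostly supplied sufficient conditions for this. Dropout-stable or noise-stable minima are joined by boundedly many segments [4]. In sufficiently wide linear and teacher-student ReLU networks, two segments suffice, and finitely many typical minima have a common center [5].

The negative perceptron [6] allows the question to be studied as a function of the amount of data. Using the replica method, Annesi et al. [1] found a *kernel* of high-margin solutions that are geodesically connected to almost all others. Any two typical solutions can then be joined through the kernel with one bend. They stated this picture for the replica-symmetric (RS) phase and observed its breakdown numerically at $\kappa=-0.5$. Later work found a similar geometry in networks with a hidden layer [7], and inferred topological features of the perceptron from counts of special solutions [8]. Rigorous results include the satisfiability threshold at large $|\kappa|$ [9] and the free energy for bounded continuous potentials [10]. These works do not determine when one bend stops being enough, or how many are needed afterwards.

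Here we answer both questions at large negative margin, with matching upper and lower bounds. Definitions are collected in Appendix A, and complete proofs are in the Supplemental Material (SM).

*The model.* Let $\xi^1,\dots,\xi^P$ be independent $\mathcal N(0,I_N)$ patterns, with $P=\lfloor\alpha N\rfloor$, and let $\kappa=-K<0$. We normalize the weights to the unit sphere, with uniform probability measure $\sigma$. The solution set is

$$S=\{w\in\mathbb S^{N-1}:\ \xi^\mu\cdot w\ge\kappa\ \text{ for all }\mu\le P\}.$$

A fixed point violates a given constraint with probability $H=\Phi(-K)$, where $\Phi$ is the standard normal distribution function. The limit $N\to\infty$ is always taken first. The satisfiability threshold is $(1+o(1))H^{-1}\log K$ as $K\to\infty$ [9].

*Organization of the solutions.* We work at densities where $\alpha H$ is small. There, $N^{-1}\log\sigma(S)$ is within $2K^{-4}$ of $-\alpha H$, and typical solutions are nearly orthogonal (Lemma 4 and Markov's inequality). The transitions below are therefore invisible in the volume at this accuracy.

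*Interpolating between solutions.* Define

$$\alpha_k=4k\,e^{K^2/2}\log(K/k).$$

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is $A$ such that the following holds for all $K\ge A$ and all integers $1\le k\le K/(\log K)^A$.

1. If $\alpha\le(1-\varepsilon)\alpha_k$, two typical solutions are joined in $S$ by a chain with $k$ bends, of length at most $\pi/2+\varepsilon$.
2. If $(1+\varepsilon)\alpha_k\le\alpha\le1/(AH)$, two typical solutions lie in different connected components of $S\cap E$, for every $(k+2)$-dimensional linear subspace $E$ containing them. In particular, no chain in $S$ with at most $k$ bends joins them.

The one-bend connectivity of Ref. [1] thus ends at $\alpha_1=4e^{K^2/2}\log K$. For fixed $k\ge2$, exactly $k$ bends are needed between $(1+\varepsilon)\alpha_{k-1}$ and $(1-\varepsilon)\alpha_k$. For the largest admissible $k$, the threshold exceeds $H^{-1}(\log K)^{-A}$.

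Part 2 also covers radially projected Bézier curves and splines with $k$ free control points. To leading order, none of them does better than a polygonal chain.

*Common centers and the kernel of the solution space.* Star-shapedness has a finite version, in which only $y$ solutions must be seen from one point. Define

$$\alpha^\star_y=\frac{2\pi\,e^{K^2/2}\log K}{y\arccos(y^{-1/2})}.$$

**Theorem 2.** For every integer $y\ge2$ and every $\varepsilon\in(0,1)$ there is $A$ such that the following holds for all $K\ge A$.

1. If $\alpha\le(1-\varepsilon)\alpha_y^\star$, then $y$ typical solutions have a common center.
2. If $(1+\varepsilon)\alpha_y^\star\le\alpha\le1/(AH)$, then $y$ typical solutions have no common center.

Note that $\alpha_2^\star=\alpha_1$.

**Corollary.** For every $\lambda>0$ there is $A$ such that, if $K\ge A$ and $\lambda e^{K^2/2}\log K\le\alpha\le1/(AH)$, then with probability tending to one no point sees more than a fraction $e^{-cN}$ of $S$. Here $c>0$ does not depend on $N$.

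*Proof.* Choose $y$ with $\alpha_y^\star<\frac\lambda2e^{K^2/2}\log K$. A point that sees a fraction $f$ of $S$ is a common center for a fraction $f^y$ of all $y$-tuples. Apply Theorem 2(2). ∎

Take $\alpha=\lambda e^{K^2/2}\log K$ with fixed $0<\lambda<4$ and large $K$. There is then no kernel, yet typical pairs are still joined with one bend. The bend has to depend on the endpoints.

*Discussion and conclusions.* At large negative margin, geodesic connectivity degrades through a staircase of transitions. In the replica description these densities lie well inside the RS phase, since the de Almeida–Thouless stability parameter is of order $\alpha K^2e^{-K^2}\ll1$. (This remark is not used in the proofs.) The kernel of Ref. [1] therefore cannot persist throughout that phase when $|\kappa|$ is large.

Our thresholds are asymptotic in $K$, and we make no claim at moderate margins such as $\kappa=-0.5$. The paths are shown to exist, but we give no efficient algorithm for finding them. The number of bends needed when $\alpha H$ is of order one is not determined here.

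## Appendix A: Definitions

**Typical solutions.** A property holds for $y$ *typical* solutions if there is $c>0$, independent of $N$, such that with probability tending to one, $\sigma(S)>0$ and the property fails on at most a fraction $e^{-cN}$ of $S^y$.

**Chains and centers.** An *arc* is a geodesic segment of length less than $\pi$. A *chain with $k$ bends* is a concatenation of $k+1$ arcs. A point $x$ *sees* $w$ if an arc in $S$ joins them. A *common center* of $w_1,\dots,w_y$ is a point that sees all of them.

## Appendix B: Origin of the connectivity thresholds

This appendix is a heuristic guide to the proofs. Put $\omega=e^{-K^2/2}/2\pi$. A fixed curve of length $\ell$ avoids all constraints with probability about $e^{-N\alpha\omega\ell}$. Each of $k$ bends can move by about $1/k$ without lengthening the curve much. Displacements larger than $1/K$ change the set of constraints met, so there are about $(K/k)^{kN}$ effectively independent curves. The balance is

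$$\alpha\,\omega\,\ell=k\log(K/k).\tag{B1}$$

Theorem 1 is the case $\ell=\pi/2$. Theorem 2 is the case $k=1$, with $\ell=y\arccos(y^{-1/2})$ the length of the shortest star on $y$ orthonormal points.

The proofs use several earlier ideas. Adding constraints one at a time, with Gaussian comparison, goes back to Talagrand [11]; see also Perkins and Xu [12]. The transfer from planted to typical solutions follows Achlioptas and Coja-Oghlan [13]. Here these ideas are applied to a space of curves.

---

# SUPPLEMENTAL MATERIAL

## I. Conventions and hitting probabilities

Write $\eta^\mu=-\xi^\mu$, $L=\log K$ and $\Lambda=K/k$, and recall that $H\asymp\omega/K$. We treat two cases together:

- *chains*, with $y=2$ and $\ell=\pi/2$;
- *stars*, with $k=1$ and $\ell=y\arccos(y^{-1/2})$.

In both cases the threshold is given by (B1).

If a theorem failed for every $A$, there would be a sequence of counterexamples along which

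$$K\to\infty,\qquad \frac{\log\Lambda}{\log L}\to\infty,\qquad \alpha H\to0.$$

Below the threshold, the last limit follows from $\alpha H\le C\Lambda^{-1}\log\Lambda$. It therefore suffices to prove the conclusions far enough along any such sequence. The symbol $o(1)$ refers to this sequence, and constants $C$ depend only on $y$ and $\varepsilon$. At each term, $N$ is taken large with $K,k,\alpha$ fixed. Note that $\Lambda$ exceeds every fixed power of $L$, and $e^{-L^2/8}$ is below every fixed power of $1/K$.

For compact $\Gamma\subset\mathbb S^{N-1}$, let $h_t(\Gamma)=\mathbb P(\max_{v\in\Gamma}\eta\cdot v>t)$ with $\eta\sim\mathcal N(0,I_N)$. For $t=K$, we say on this event that $\eta$ *hits* $\Gamma$.

We use four standard facts.

- **Slepian's inequality.** If unit vectors satisfy $|v_i-v_j|\ge|v_i'-v_j'|$ for all $i,j$, then $h_t(\{v_i\})\ge h_t(\{v_i'\})$.
- **Concentration.** A $\lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2\lambda^2}$.
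- **Nets.** The unit ball of a $D$-dimensional normed space has a $d$-net of size at most $(3/d)^D$, for $d\le1$.
- **Caps.** For a unit vector $e$ and $r\ge0$, $\sigma(w\cdot e>r)\le e^{-Nr^2/2}$.

**Lemma 1.**

(a) An arc of length $l$ has $h_t=\Phi(-t)+l\,e^{-t^2/2}/2\pi$ for $t>0$.

(b) Two arcs, or points, at Euclidean distance at least $d$ are both hit with probability at most $(1+K^2)e^{-K^2/2-K^2d^2/8}$.

*Proof.* (a) This is Rice's formula for an arc. Project $\eta$ on the plane of the arc. If its direction lies in the arc, the event requires radius greater than $t$, which contributes $le^{-t^2/2}/2\pi$. The two sectors of angle $\pi/2$ beyond the endpoints contribute $\Phi(-t)/2$ each.

(b) If both are hit, then $\eta\cdot(v+v')>2K$ for some points $v,v'$ of the two arcs, and $|v+v'|^2\le4-d^2$. The projection of $\eta$ on a four-dimensional space containing the arcs then has squared norm above $K^2(1+d^2/4)$. Use $\mathbb P(\chi_4^2>x)=(1+x/2)e^{-x/2}$ and $d\le2$. ∎

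## II. Adding constraints one at a time

Consider $k$-tuples $u$ of unit vectors in $\mathbb R^n$, $N-y\le n\le N$, with $u_j\cdot u_l=1/2$ for $j\ne l$. Let $\mathsf m$ be their rotation-invariant probability measure. Call a pair $(u,u')$ *correlated* if $u_j\cdot u_l'>1/4$ for some $j,l$.

A constraint consists of $g\sim\mathcal N(0,I_n)$ and an independent mark $a$. It *removes* $u$ if $(g\cdot u_j)_j\in B_a$, where $B_a\subset\mathbb R^k$ is open and coordinatewise increasing. Let $p$ be the probability of removing $u$, and $p_2(u,u')$ the probability of removing both $u$ and $u'$.

With independent standard Gaussians $z,z_0,\dots,z_k$, we can represent

$$g\cdot u_j=z/2+Y_j,\qquad Y_j=z_0/2+z_j/\sqrt2.$$

Let $X$ be the conditional probability of removal given $(a,z)$. Then $\mathbb EX=p$. Also, $\mathbb EX^2=p_2(u,u')$ for a pair with all $u_j\cdot u'_l=1/4$.

Let $Z_i$ be the $\mathsf m$-measure of the tuples surviving $i$ independent constraints.

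**Lemma 2.** Fix $s,\gamma\in(0,1)$, and suppose that for large $N$

$$\mathbb E(1-X)^{-s}\le1+s\Big(p+\frac\gamma{2\alpha}\Big),\tag{S1}$$

$$\int_{\rm correlated}e^{Pp_2(u,u')}\,d\mathsf m^{\otimes2}\le e^{-6\gamma N}.\tag{S2}$$

Then, for large $N$, $Z_P\ge e^{-Pp-2\gamma N}$ with probability at least $1-e^{-s\gamma N/10}$.

*Proof.* Let $Z_i^{(2)}$ be the measure of the surviving correlated pairs. A pair survives one constraint with probability $1-2p+p_2$, so (S2) gives $\mathbb EZ_i^{(2)}\le e^{-2ip-6\gamma N}$. Outside an event of probability $(P+1)e^{-\gamma N}$,

$$Z_i^{(2)}\le e^{-2ip-5\gamma N}\quad\text{for all }i\le P.$$

Let $G_i$ be the event that this bound holds at step $i$ and that $Z_i\ge e^{-ip-2\gamma N}$. On $G_i$, two independent uniform survivors are correlated with probability at most $e^{-\gamma N}$.

Put $D_i=1-Z_{i+1}/Z_i$, and let $\mathbb E_i$ condition on the first $i$ constraints. We claim that on $G_i$, for every integer $b\ge1$,

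$$\mathbb E_iD_i^b\le\mathbb EX^b+b^2e^{-\gamma N}.\tag{S3}$$

The left side is the probability that $b$ independent uniform survivors are all removed. Suppose no two of them are correlated, and condition on $a$. Compare their fields with $z/2+Y_j^{(r)}$, $r\le b$, where the $Y^{(r)}$ are independent copies of $Y$. Covariances within each block agree. Covariances between blocks are at least as large in the comparison model.

For smooth, nonnegative, increasing $f$, the mixed derivatives of $\prod_r f(\cdot^{(r)})$ between different blocks are nonnegative. Gaussian interpolation therefore shows that its expectation is at least as large in the comparison model. Approximating $\mathbf 1_{B_a}$ by Gaussian convolutions gives (S3).

Write $(1-x)^{-s}=\sum_bc_bx^b$, where $0\le c_b\le1$. Let $F_M$ be the sum up to $M=\lfloor e^{\gamma N/4}\rfloor$. By (S3),

$$\mathbb E_iF_M(D_i)\le\mathbb E(1-X)^{-s}+e^{-\gamma N/4}.$$

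For $x\le x_0=1-M^{-1/2}$, the remainder of the series is at most $\sqrt M e^{-\sqrt M}$. In particular $F_M(x_0)\ge M^{s/2}-1$. Thus on $G_i$, for large $N$,

$$\mathbb P_i(D_i>x_0)=O(M^{-s/2}),\qquad \mathbb E_i[(1-D_i)^{-s};D_i\le x_0]\le e^{s(p+\gamma/\alpha)}.$$

It follows that

$$Z_i^{-s}e^{-is(p+\gamma/\alpha)}\prod_{j<i}\mathbf 1\{G_j,\ D_j\le x_0\}$$

is a nonnegative supermartingale, where we set it to zero once an indicator vanishes. It stays below $e^{s\gamma N}$ except with probability $e^{-s\gamma N}$.

Outside the listed exceptional events, induction gives $G_i$ for all $i\le P$. Their total probability is $O(Ne^{-s\gamma N/8})$. ∎

The next lemma is used to verify (S1).

**Lemma 3.** Let $\zeta$ be a standard Gaussian vector of dimension at most $y+1$, possibly conditioned on an event of probability at least $1/2$. Put

$$R=\sqrt{(|\zeta|^2-K^2)_+},\qquad T=L\big[R+\min(kR,R^2/\Lambda)\big].$$

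If $F:=-\log(1-X)\le C(L+T^2)$, then for $s=K^{-3}$,

$$\mathbb E(1-X)^{-s}\le1+s\big(p+CL^3\,\mathbb EX^2+\omega K^{-6}\big).$$

*Proof.* Since $kL\le K$, we have $F\le CK^2(1+R^2)$, and so $sF\le(1+R^2)/8$. The density of $R^2$ at $t>0$ is at most $C\omega K^y(1+t)^ye^{-t/2}$. With $A_0=4(y+9)$, this gives

$$\mathbb E[e^{sF}-1;\,R^2>A_0L]\le s\,\mathbb E[Fe^{sF};\,R^2>A_0L]\le s\omega K^{-6}.$$

On $R^2\le A_0L$ we have $F\le CL^3$. Treating $X\le1/2$ and $X>1/2$ separately then gives $(1-X)^{-s}\le1+s(X+CL^3X^2)$. ∎

## III. Typical overlap between pairs of solutions

**Lemma 4.** With probability tending to one,

$$\sigma(S)\ge\exp(-PH-2K^{-4}N).\tag{S4}$$

Moreover, typical pairs satisfy $(w\cdot w')^2\le8(\alpha H+2K^{-4})=o(1)$.

*Proof.* Apply Lemma 2 to single unit vectors, with no mark, $B=(K,\infty)$, $s=K^{-3}$ and $\gamma=K^{-4}$.

Take $\zeta=z$. Survival is guaranteed when $Y_1\le-R$, so $F\le C(1+R^2)$ and Lemma 3 applies. By Lemma 1(b), $\mathbb EX^2\le(1+K^2)e^{-5K^2/8}$. Since $\alpha\omega=o(K)$, condition (S1) follows.

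The integral in (S2) is at most $e^{PH-N/32}$, so that condition holds too. This proves (S4). The overlap bound follows by dividing the cap estimate by $\sigma(S)^2$. ∎

From now on, $w=(w_1,\dots,w_y)$ is a fixed tuple whose pairs satisfy this overlap bound, and $W$ is its span. All estimates are uniform over such tuples.

## IV. Connecting solutions below the thresholds

Assume $\alpha\omega\ell\le(1-\varepsilon)k\log\Lambda$. Condition on $w\in S^y$. The constraints remain independent. Each splits as $\eta=a+g$, where $g$ is standard Gaussian in $W^\perp$, and $a$ is standard Gaussian in $W$ conditioned on $a\cdot w_i\le K$ for all $i$. For one constraint, the conditioning event has probability $1-o(1)$.

### A. The candidate curves

We first choose a base tree in $W$, with *pinned* vertices $w_i$ and *free* vertices $b_1,\dots,b_k$.

- For a chain, let $\ell_0=\pi/2+o(1)$ be the angle between $w_1$ and $w_2$. Place $b_j$ on their arc at distance $(j-\frac12)\ell_0/k$ from $w_1$, and join consecutive vertices.
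- For a star, join every $w_i$ to $b_1=\sum_iw_i/|\sum_iw_i|$.

For $u$ as in Section II, taken in $W^\perp$, move the free vertices to

$$x_j=b_j+\delta u_j,\qquad\delta=1/(kL).$$

Join the vertices by straight segments, and project radially to the sphere. A point on a segment has the form

$$v=\bar v+\delta\sum_jt_ju_j,$$

where $\bar v$ lies on the base polygon and $t_j\ge0$ are its barycentric weights on the free vertices. The norm $|v|\in[1/2,2]$ does not depend on $u$.

A constraint removes $u$ if $\eta\cdot v>K|v|$ for some such $v$. This is an open increasing condition on $(g\cdot u_j)_j$, as Lemma 2 requires.

All edges have length of order $1/k$, and moving the vertices changes these lengths by a factor $1+o(1)$. For every $J\subset\{1,\dots,k\}$,

$$\text{total length of the edges whose free endpoints all lie in }J\ \le\ (1+o(1))\,|J|\,\ell/k.\tag{S5}$$

For chains, this follows by assigning each end edge to its free vertex and half of each inner edge to each endpoint. For stars it is immediate.

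### B. Removing two candidates at once

For a pair $(u,u')$, set

$$\theta(\bar v)=\sum_jt_j(u_j-u_j'),\qquad\tau=L^3/\Lambda.$$

Parametrize each edge $e$ affinely by $[0,1]$. Let $I_e$ be the interval on which $|\theta|\le\tau$, and let $l_e$ be the length of the corresponding arc of the first curve. Then $l_e\le C|I_e|/k$. We claim that

$$p_2(u,u')\le(1+o(1))\sum_{e:\,I_e\ne\emptyset}(H+\omega l_e)+\omega K^{-2}.\tag{S6}$$

Suppose points $v,v'$ of the two polygons have radial projections within $d=L/K$ of each other. Projecting on $W$ shows that the radial projections of $\bar v$ and $\bar v'$ are within $Cd$.

Radial projection is uniformly bi-Lipschitz on the base polygon, and distances along that polygon are comparable to Euclidean distances. Indeed, the chain is inscribed in an arc of length about $\pi/2$. The arms of the star have length below $\pi/2$ and leave $b_1$ at obtuse angles. Hence $\bar v$ and $\bar v'$ are within $Cd$ along the polygon.

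The displacement $\delta\sum_jt_ju'_j$ is uniformly Lipschitz along the polygon. So $v''=\bar v+\delta\sum_jt_j(\bar v)u_j'$ is within $Cd$ of $v'$. Since $|v''|=|v|$, we get $|v-v''|\le Cd$. This means $|\theta(\bar v)|\le Cd/\delta<\tau$.

Outside the intervals $I_e$, the first curve is therefore at distance at least $L/K$ from the second. Apply Lemma 1(a) to the intervals, and Lemma 1(b) to the remaining $O(k^2)$ pairs of arcs. Conditioning costs a factor $1+o(1)$. This proves (S6).

### C. Verification of (S1)

Take $s=K^{-3}$ and $\gamma=1/400$. Choose a unit vector $e_*\in W^\perp$ with $e_*\cdot u_j=1/2$ for all $j$, and set $\zeta=a+ze_*$. The field at $v$ is then $\zeta\cdot v+\delta\sum_jt_jY_j$, and $\zeta\cdot w_i\le K$ for all $i$.

Consider an edge from $w_i$ to a free vertex $x$. Write

$$v=(1-t)w_i+tx=c_0w_i+tx',\qquad x'\perp w_i.$$

Here $c_0\ge0$ and $|x'|\le C/k$. Put $c=(\zeta\cdot w_i)_+\le K$. The component of $\zeta$ orthogonal to $w_i$ has norm at most $R+\sqrt{K^2-c^2}$. By Cauchy–Schwarz, $K|v|\ge c_0c+t|x'|\sqrt{K^2-c^2}$. Therefore

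$$\zeta\cdot v-K|v|\le t|x'|R\le CtR/k.$$

On an edge between two free vertices, $\sum_jt_j=1$ and

$$\zeta\cdot v-K|v|\le2(|\zeta|-K)_+\le2\min(R,R^2/K).$$

Thus the candidate survives whenever $Y_j\le-CT$ for all $j$, with $T$ as in Lemma 3.

With probability at least $1/2$, $\max_{j\ge1}z_j\le\sqrt{2\log2k}$. Hence

$$1-X\ge\tfrac12\Phi\big(-2CT-2\sqrt{\log2k}\big),$$

and Lemma 3 applies.

It remains to bound $\mathbb EX^2$. If all $u_j\cdot u_l'=1/4$, then $(u_j-u_j')\cdot(u_l-u_l')\ge1/2$ for all $j,l$. So $|\theta|\ge\sum_jt_j/\sqrt2$. Only the $y$ edges at pinned vertices have $I_e\ne\emptyset$, and there $|I_e|\le2\tau$. By (S6), $\mathbb EX^2\le C\omega\tau/k$. Consequently

$$\alpha\big(CL^3\,\mathbb EX^2+\omega K^{-6}\big)\le CL^7/\Lambda+o(1)=o(1),$$

which proves (S1).

### D. Verification of (S2)

Let $\rho_j$ be the distance from $u_j'$ to the span of $u_1,\dots,u_k,u_1',\dots,u_{j-1}'$. Note that $\rho_j\le|u_j-u_j'|$. Define

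$$J=\{j:\rho_j\le L^2\tau\}\ \subset\ J'=\{j:\rho_j\le1/10\}.$$

Suppose the edge $(j-1,j)$ has a parameter $t\in I_e$, where $t$ is the weight on $j$. If $t\ge10\tau$, then $\rho_j\le\tau/t\le1/10$. Otherwise $\rho_{j-1}\le\tau+4t\le41\tau$. So at most $y+2|J'|$ edges have $I_e\ne\emptyset$.

If an edge has a free endpoint outside $J$, then $|\theta|>L^2\tau$ at that endpoint. As $\theta$ is affine on the edge, $|I_e|\le4/L^2$. Such an edge contributes at most $C(\Lambda^{-1}+L^{-2})\log\Lambda=o(1)$ to $\alpha p_2$. The other edges are controlled by (S5). Thus (S6) gives

$$\alpha p_2\le(1-\varepsilon/2)|J|\log\Lambda+o(1)(1+|J'|).\tag{S7}$$

Now condition on $u$ and on $u_1',\dots,u'_{j-1}$. The component of $u_j'$ orthogonal to $u'_1,\dots,u'_{j-1}$ is uniform on a sphere. Its radius is at least $1/\sqrt2$, because the Gram matrix of $u'$ dominates $I/2$.

The squared distance of a uniform unit vector in $\mathbb R^{n'}$ from a $q$-dimensional subspace has the $\mathrm{Beta}(\frac{n'-q}2,\frac q2)$ law. Here $q\le k$ and $n'\ge N-y-k$. For fixed $x\le1/10$, the conditional probability of $\rho_j\le x$ is therefore at most $N^{O(1)}(\sqrt2x)^N$, where the exponent $O(1)$ may depend on $K$.

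Given sets $J,J'$ thus occur with probability at most

$$N^{O(1)}\,(\sqrt2L^5/\Lambda)^{N|J|}\,(\sqrt2/10)^{N|J'\setminus J|}.$$

Combine this with (S7) and $\log L=o(\log\Lambda)$. Each choice with $J'\neq\emptyset$ contributes at most $e^{-N}$ to the integral in (S2). For $J'=\emptyset$, the cap estimate bounds the contribution by $k^2e^{-(N-y)/32+o(1)N}$. There are at most $3^k$ choices, so (S2) holds.

### E. From planted to typical solutions

By Lemma 2, conditionally on $w\in S^y$, some candidate survives except with probability $e^{-K^{-3}N/4000}$. A survivor is the required chain, of length $\pi/2+o(1)$, or the required star.

Bonferroni's inequality and Lemma 1(b) give

$$\mathbb P(w\in S^y)\le\exp(-yPH+K^{-4}N).$$

Integrating over $w$, the expected volume of nearly orthogonal tuples in $S^y$ with no surviving candidate is at most

$$\exp(-yPH+K^{-4}N-K^{-3}N/4000).$$

Apply Markov's inequality and divide by the $y$-th power of (S4). Since $K^{-4}=o(K^{-3})$, these tuples form an exponentially small fraction of $S^y$. By Lemma 4, so do the tuples that are not nearly orthogonal. This proves part 1 of both theorems. ∎

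## V. Disconnection above the thresholds

Assume $\alpha\omega\ell\ge(1+\varepsilon)k\log\Lambda$. In this section the constraints are not conditioned on $w\in S^y$. Set

$$\beta=1/(KL),\qquad m=\lceil k/L\rceil.$$

Call $\Gamma\subset\mathbb S^{N-1}$ a *test set* if it satisfies four conditions:

1. $|\Gamma|\le K^3$.
2. $\Gamma\subset W+V$ for some subspace $V$ with $\dim V\le k$.
3. $\Gamma$ is covered by at most $16m$ Euclidean balls of radius $2/m$, centered in the unit ball.
4. $h_{K+3\beta}(\Gamma)\ge(1-\varepsilon/4)\ell\omega$.

We show that every connection of the kind considered contains a test set, and then that $S$ contains none.

Replace an arc by a grid of spacing at most $K^{-2}$ that includes its endpoints. A positive maximum of $\eta\cdot v$ then decreases by a factor no worse than $\cos(K^{-2})$. Also $K\beta\to0$. By Lemma 1(a), the grid on an arc of length $l$ has

$$h_{K+3\beta}\ge(1-o(1))\,l\,\omega.\tag{S8}$$

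### A. Connected sets contain test sets

Let $\mathcal C\subset\mathbb S^{N-1}\cap(W+V)$ be compact and connected, and let it contain $w_1$ and $w_2$. Take a maximal subset of $\mathcal C$ that is $1/m$-separated in angle.

*Case 1: this subset has at most $16m$ points.* Then $\mathcal C$ satisfies condition 3. For each $t$ in a grid of $[0,\ell_0]$, connectedness gives a point $v_t\in\mathcal C$ at angle $t$ from $w_1$. The angle between $v_t$ and $v_{t'}$ is at least $|t-t'|$. Slepian's inequality and (S8) show that these points form a test set.

*Case 2: it has more than $16m$ points.* Keep $16m$ of them, $c_1,\dots,c_{16m}$. For each $t$ in a grid of $[\frac1{8m},\frac1{4m}]$, choose $v_{i,t}\in\mathcal C$ at angle $t$ from $c_i$. Mutual angles are at least $|t-t'|$ for equal indices $i$, and at least $\frac1{2m}\ge t+t'$ otherwise.

Slepian's inequality therefore compares these points with

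$$v'_{i,t}=\cos t\,e_0+\sin t\,e_i,$$

where $e_0,e_1,\dots$ are orthonormal. The comparison points lie on $16m$ arcs of total length $2>\pi/2$. These arcs are at mutual distance at least $1/(10m)\ge L/K$. Bonferroni's inequality, Lemma 1(b) and (S8) give condition 4. Conditions 1–3 hold by construction.

### B. Stars contain test sets

Suppose a center $x$ is joined to each $w_i$ by an arc of length $\vartheta_i$. Conditions 2 and 3 are automatic, since $k=m=1$.

Fix a small $\varepsilon_1>0$. Let $\Gamma_i$ be the subarc that starts at $w_i$ and has length $\min(\vartheta_i,\pi/2)-\varepsilon_1$. Discard it if this number is not positive.

*The subarcs are separated.* Let $w_j^*$ be the dual basis in $W$, so that $|w_j^*-w_j|=o(1)$. Put $c_j=x\cdot w_j^*=\cos\vartheta_j+o(1)$. On $\Gamma_j$,

$$v\cdot w_j^*\ge(\cos\vartheta_j)_++1-\cos\varepsilon_1-o(1)\ge(c_j)_++\varepsilon_1^2/3.$$

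At angle $\phi$ along $\Gamma_i$, with $i\ne j$, we have $v\cdot w_j^*=c_j\sin\phi/\sin\vartheta_i$.

Label the pair so that $c_j\le c_i$. If $c_j\le0$, the last quantity is nonpositive. Otherwise $\vartheta_i\le\pi/2+o(1)$, so $\sin\phi\le\sin\vartheta_i$ and the quantity is at most $c_j$. In both cases $\Gamma_i$ and $\Gamma_j$ are at distance at least $\varepsilon_1^2/4$.

*The subarcs are long enough.* Put $\psi_i=(\pi/2-\vartheta_i)_+$, so that $\sum_i\sin^2\psi_i\le1+o(1)$.

Under the constraint $\sum_i\sin^2\psi_i\le1$, any two angles satisfy $\psi_i+\psi_j\le\pi/2$. Replacing them by their mean does not increase

$$\sin^2\psi_i+\sin^2\psi_j=1-\cos(\psi_i+\psi_j)\cos(\psi_i-\psi_j).$$

Repeated averaging gives $\sum_i\psi_i\le y\arcsin(y^{-1/2})$. By compactness, the constraint $1+o(1)$ changes this bound by $o(1)$.

The subarcs therefore have total length at least $\ell-y\varepsilon_1-o(1)$. For small $\varepsilon_1$, their grids form a test set, by Bonferroni's inequality, Lemma 1(b) and (S8).

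### C. The solution set contains no test set

Let $\Omega$ be the event that $\max_\mu|\eta^\mu|\le2\sqrt N$. It does not depend on $w$, and its probability tends to one. We prove that

$$\mathbb P(\Omega,\ S\text{ contains a test set})\le\exp\big(-\tfrac\varepsilon4kN\log\Lambda\big).\tag{S9}$$

**Encoding.** Move the centers in condition 3 to a $1/m$-net of the unit ball. Let $W_1$ be the span of $W$ and the moved centers. There are at most $(3m)^{16mN}\le e^{CkN}$ choices.

Let $U$ be an $N\times k$ matrix whose nonzero columns form an orthonormal basis of the projection of $V$ on $W_1^\perp$. Each $v\in\Gamma$ is the sum of a vector in $W_1$ and $Uc_v$, with $|c_v|\le3/m$.

Choose $\hat U$ from a $d'$-net of the operator-norm unit ball, with

$$\|U-\hat U\|\le d'=\frac m{3KL^2}.$$

There are at most $(9\Lambda L^3)^{kN}$ choices. Let $\Pi$ be the projection on $W_1+\operatorname{ran}\hat U$, and put $\Delta=(I-\Pi)U$. Then

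$$v=\Pi v+\Delta c_v,\qquad\|\Delta\|\le d',\qquad|\Delta c_v|\le d:=\beta/L.$$

Finally, approximate each $(\Pi v,c_v)$ within $1/N$ by a net point $(p_v,q_v)$, with $p_v\in\operatorname{ran}\Pi$ and $|q_v|\le3/m$. The dimensions involved and $|\Gamma|$ are bounded independently of $N$, so this costs a factor $N^{O(1)}$.

The total number of codes $(\Pi,(p_v,q_v)_v)$ is at most

$$\exp\big((1+o(1))kN\log\Lambda\big).\tag{S10}$$

**The coded set is hit often.** Put $v^\perp=\Delta c_v$, so that $v\cdot v^\perp=|v^\perp|^2\le d^2$. Apply the exponential Markov inequality to $\eta\cdot(Kv+tv^\perp)$, with $t=\beta/(2d^2)$. Since $Kd^2\le\beta/2$, we get

$$\mathbb P(\eta\cdot v>K,\ \eta\cdot v^\perp>\beta)\le e^{-K^2/2-t\beta/2+t^2d^2/2}=e^{-K^2/2-L^2/8}.$$

A union bound over $\Gamma$ and condition 4 give

$$\mathbb P\big(\max_v\eta\cdot\Pi v>K+2\beta\big)\ge(1-\varepsilon/4-o(1))\ell\omega.$$

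For large $N$, the code of every test set therefore satisfies the deterministic condition

$$\alpha\,\mathbb P\big(\max_v\eta\cdot p_v>K+\beta\big)\ge(1+\varepsilon/3)k\log\Lambda.$$

Fix a code satisfying this condition, and let $I=\{\mu:\max_v\eta^\mu\cdot p_v>K+\beta\}$. Its size is binomial, so

$$\mathbb P(|I|<kN)\le L^{kN}\,\mathbb EL^{-|I|}\le\exp\big(-(1+\varepsilon/3-o(1))kN\log\Lambda\big).\tag{S11}$$

**The violations cannot all be repaired.** Suppose $|I|\ge kN$, and let $I_0$ consist of its first $kN$ elements. For $\mu\in I_0$, let $q_\mu$ be the vector $q_v$ at a maximizing $v$. The set $I_0$ and the $q_\mu$ depend only on the projections $\Pi\eta^\mu$.

If $\Omega$ holds and a test set with this code lies in $S$, then $\eta^\mu\cdot\Delta q_\mu\le-\beta/2$ for every $\mu\in I_0$. Indeed, the rounding error is at most $4/\sqrt N$. Summing over $I_0$ gives

$$\Xi:=\sup_{\|\Delta'\|\le1}\ \sum_{\mu\in I_0}(I-\Pi)\eta^\mu\cdot\Delta'q_\mu\ \ge\ \frac{kN\beta}{2d'}=\frac3m\,kN\,\frac L2.$$

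Given the projections, the vectors $(I-\Pi)\eta^\mu$ are independent standard Gaussians in $\ker\Pi$. The quantity $\Xi$ is the nuclear norm of the matrix $\sum_{\mu\in I_0}(I-\Pi)\eta^\mu q_\mu^{\mathsf T}$, which has rank at most $k$. Comparing with the Frobenius norm gives

$$\mathbb E\,\Xi\le\Big(kN\sum_\mu|q_\mu|^2\Big)^{1/2}\le\frac3m\,kN.$$

Its Lipschitz constant is at most $(\sum_\mu|q_\mu|^2)^{1/2}\le\frac3m\sqrt{kN}$. By Gaussian concentration, the lower bound on $\Xi$ has probability at most

$$\exp\big(-\tfrac12kN(L/2-1)^2\big)\le\exp(-2kN\log\Lambda).\tag{S12}$$

Adding (S11) and (S12) and multiplying by (S10) proves (S9).

### D. Conclusion

Integrate (S9) over nearly orthogonal tuples $w$ and apply Markov's inequality. With probability tending to one, those tuples for which $S$ contains a test set have volume at most $\exp(-\frac\varepsilon8kN\log\Lambda)$.

By Lemma 4, $\sigma(S)^y\ge e^{-o(1)N}$, and typical tuples are nearly orthogonal. So typical tuples admit no test set in $S$. Section V A now gives Theorem 1(2), and Section V B gives Theorem 2(2). ∎
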